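\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KCRT}{K^{\scriptscriptstyle\mathit{CRT}}}
\newcommand{\ct}{\textit{CRT}}

\title{A Short Proof of the Range Theorem for United $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boersema's theorem that each countable acyclic \ct-module is the united $K$-theory of a real Kirchberg algebra, which may be taken stable, or unital with any prescribed unit class.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof of the theorem of Boersema \cite{Range} which determines the range of united $K$-theory on real Kirchberg algebras. That theorem is the existence half of the classification completed by Boersema, Ruiz, and Stacey in \cite{BRS}. We obtain the required algebra from one mapping cone and one explicit inductive limit.

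Let $T=\{f\in C([0,1],\C)\mid f(1)=\overline{f(0)}\}$. The united $K$-theory $\KCRT(A)$ of a real C*-algebra $A$, introduced in \cite{Kunneth}, has the three parts
$$KO_*(A)=K_*(A),\qquad KU_*(A)=K_*(\C\otimes A),\qquad KT_*(A)=K_*(T\otimes A),$$
of periods $8$, $2$, and $4$. We say that they \emph{belong to} $\R$, $\C$, and $T$ respectively. With their natural operations they form a \ct-module $M=(M^O,M^U,M^T)$ in the sense of Bousfield \cite{Bou}. This module is always \emph{acyclic} (Theorem~1.18 of \cite{Kunneth}), meaning that three long sequences are exact:
\begin{gather*}
\cdots\to M^U_{n+1}\xrightarrow{\gamma}M^T_n\xrightarrow{\zeta}M^U_n\xrightarrow{1-\psi_U}M^U_n\to\cdots\\
\cdots\to M^O_n\xrightarrow{\eta_O}M^O_{n+1}\xrightarrow{c}M^U_{n+1}\xrightarrow{r\beta_U^{-1}}M^O_{n-1}\to\cdots\\
\cdots\to M^O_n\xrightarrow{\eta_O^2}M^O_{n+2}\xrightarrow{\varepsilon}M^T_{n+2}\xrightarrow{\tau\beta_T^{-1}}M^O_{n-1}\to\cdots
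\end{gather*}
As in \cite{Range}, a real C*-algebra $A$ is called \emph{Kirchberg} when $A_\C=\C\otimes A$ is separable, nuclear, simple, and purely infinite.

\begin{thm}[Boersema]\label{main}
Suppose that $M$ is a countable acyclic \ct-module.
\begin{enumerate}
\item[(1)] Some stable real Kirchberg algebra $A$, with $A_\C$ satisfying the UCT, has $\KCRT(A)\cong M$.
\item[(2)] For each $m\in M^O_0$, some unital real Kirchberg algebra $A$, with $A_\C$ satisfying the UCT, has $(\KCRT(A),[1_A])\cong(M,m)$.
\end{enumerate}
\end{thm}

The only earlier proof that we know is that of \cite{Range}, which has three stages. The first realizes a free resolution of $M$ by a homomorphism and forms its mapping cone. It needs a separate lemma for each of $\R$, $\C$, and $T$, correction terms in two of them, and a tower of unitized desuspensions. The second makes the algebra unital by a construction from \cite{BKP} and the K\"unneth formula for united $K$-theory. The third puts a real structure on a Cuntz--Pimsner algebra and applies the theorems of Pimsner \cite{Pimsner} and Kumjian \cite{Kumjian} about it. Those theorems also underlie the more recent equivariant construction of Meyer (Theorem~2.1 of \cite{Meyer}).

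We keep Boersema's plan of taking the mapping cone of a free resolution, and his use of a corner to adjust the unit. The steps that carry the work are replaced. In Section~\ref{typeI}, a single homotopy treats $\R$, $\C$, and $T$ together, with no correction terms and no unitization. It is the Pontryagin--Thom argument behind Atiyah duality \cite{Thom}, applied to the spaces with involution that describe the three theories in \cite{Reality}.

In Section~\ref{kirchberg}, a single inductive limit replaces the second and third stages. It is a variant of a limit due to Kirchberg (Proposition~8.4.5 of \cite{Rordam}; see also Theorem~2.5 of \cite{Dadarlat}). His construction requires a preliminary unitization step and the $\cO_2$-embedding theorem. We need neither, because our connecting map cancels the class of an adjoined unit, and because our mapping cone embeds in the real Cuntz algebra $\cO_\infty^\R$ for elementary reasons. Section~\ref{unit} deduces Theorem~\ref{main}. No Cuntz--Pimsner theory is used, nor the K\"unneth formula or universal coefficient theorem for united $K$-theory, nor any theory of purely infinite real algebras.

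We use freely that $\KCRT$ is homotopy invariant, stable, and continuous, has long exact sequences, and satisfies Bott periodicity (see \cite{Schroder} and Section~1 of \cite{Kunneth}). Apart from this and standard facts about complex C*-algebras, our only input is the following theorem, on which \cite{Range} also rests. A \ct-module $F$ is \emph{free on} a homogeneous element $g$ if, for every \ct-module $M$, evaluation at $g$ is a bijection from the morphisms $F\to M$ to the component of $M$ with the same part and degree as $g$. A \emph{free} module is a direct sum of such modules.

\begin{thm}\label{input}~
\begin{enumerate}
\item[(1)] \textup{(Theorems~3.2 and 3.4 of \cite{Bou})} Acyclic \ct-modules have projective dimension at most one, and projective \ct-modules are free.
\item[(2)] \textup{(Section~2.1 of \cite{Kunneth})} The modules $\KCRT(\R)$, $\KCRT(\C)$, and $\KCRT(T)$ are free on elements of $KO_0(\R)$, $KU_0(\C)$, and $KT_{-1}(T)$ respectively. Each of their homogeneous components is a finitely generated abelian group.
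\end{enumerate}
\end{thm}

A well-known observation from Section~2.3 of \cite{Bou} will let us compute in complex $K$-theory. We include its proof.

\begin{lemma}\label{complex}
A homomorphism of real C*-algebras that induces an isomorphism on $KU_*$ induces an isomorphism on $\KCRT$.
\end{lemma}

\begin{proof}
Its mapping cone $C$ has $KU_*(C)=0$. By acyclicity, $KT_*(C)=0$ and $\eta_O$ acts bijectively on $KO_*(C)$. Since $\eta_O^3=0$, also $KO_*(C)=0$. Now use the long exact sequence of the mapping cone.
\end{proof}

\section{The Type I Construction}\label{typeI}

Our first task is to realize $M$ by an algebra of functions with values in the compact operators. Throughout, tensor products are minimal, and $\cK$ denotes the compact operators on real $\ell^2$, with matrix units $e_{ij}$.

\begin{thm}\label{model}
For every countable acyclic \ct-module $M$ there are a separable commutative real C*-algebra $G$ and a C*-subalgebra $D\subseteq\cK\otimes G$ with $\KCRT(D)\cong M$.
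\end{thm}

For a locally compact space $Y$ with an involution $y\mapsto\bar y$, write
$$R(Y)=\{f\in C_0(Y,\C)\mid f(\bar y)=\overline{f(y)}\}.$$
Then $R(Y)\otimes B$ consists of the $C_0$-functions $Y\to B_\C$ with the same symmetry. Subsets of $\C$ and $\C^2$ will carry complex conjugation. Put $SB=R(\R)\otimes B$ and $S^{-1}B=R(i\R)\otimes B$. The functor $S$ lowers degrees in united $K$-theory by one, and $S^{-1}$ raises them by one. Since $R(\C^2)\cong S^2S^{-2}\R$, the algebra
$$W=R(\C^2)\otimes\cK\otimes S^8\R$$
satisfies $\KCRT(W\otimes B)\cong\KCRT(B)$ for every $B$.

\begin{lemma}\label{realize}
Let $F$ be a \ct-module which is free on one element. There is a separable commutative real C*-algebra $Q$ with $\KCRT(Q)\cong F$ such that, for every real C*-algebra $B$, every morphism $\KCRT(Q)\to\KCRT(W\otimes B)$ is induced by a homomorphism $Q\to W\otimes B$.
\end{lemma}

\begin{proof}
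Suppose that the generator of $F$ has degree $n$ and lies in the part belonging to $P\in\{\R,\C,T\}$. We have $P\cong R(N)$, where $N\subset i\R^2\subset\C^2$ is respectively the origin, the pair $\{\pm(i,0)\}$, or the unit circle of $i\R^2$. Let $U\subset\C^2$ be the set of points at distance less than $1$ from $N$. The nearest point map $\rho\colon U\to N$ is continuous and commutes with conjugation.

In the three cases, $U$ is the unit ball, a pair of interchanged balls, or the product of $N$ with a $3$-ball carrying the trivial involution. Hence $R(U)$ is $S^2S^{-2}\R$, $S^4\C$, or $S^3T$. By Theorem~\ref{input}(2), $\KCRT(R(U))$ is free on an element of the part belonging to $P$, in degree $0$, $-4$, or $-4$. By the periodicity of $KU$ and $KT$, we may take this degree to be $0$ in every case. Choose $0\le k\le7$ with $n\equiv1-k\pmod 8$, and set
$$L=S^kS^{-1}\R,\qquad Q=R(U)\otimes L.$$
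Then $\KCRT(Q)$ is free on an element $g_0\in K_n(P\otimes Q)$, so it is isomorphic to $F$.

Let $B$ be given and put $E=\cK\otimes S^8B$, so that $W\otimes B=R(\C^2)\otimes E$. Identify $S^{-1}\R$ with $R(\mathbb T\setminus\{1\})$, where $\mathbb T\subset\C$ is the unit circle, and let $\ell\in K_n(L)\cong K_1(S^{-1}\R)$ be the class of the unitary $z\mapsto z$. For any real C*-algebra $J$, each class in $K_1(\cK\otimes J)$ is represented by a unitary in $1+\cK\otimes J$. Functional calculus in that unitary is a homomorphism $S^{-1}\R\to\cK\otimes J$ taking $[z]$ to the given class. Taking $J=S^{8-k}(P\otimes B)$ and suspending $k$ times, we find that
\begin{equation}\label{classes}
K_n(P\otimes E)=\{\alpha_*(\ell)\mid\alpha\colon L\to P\otimes E\text{ is a homomorphism}\}.
\end{equation}

Given such an $\alpha$ and a point $x\in N$, let $\alpha_x\colon L_\C\to E_\C$ be the complexification of $\alpha$ followed by evaluation at $x$. Let $\Omega$ be the open unit ball of $\C^2$. Functions on $\Omega$ and on $U$ are extended to $\C^2$ by zero. Define homomorphisms
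\begin{align*}
h_\alpha&\colon Q\to W\otimes B,& h_\alpha(\xi)(v)&=\alpha_{\rho(v)}(\xi(v))&&(v\in U),\\
\delta&\colon R(\Omega)\otimes L\to P\otimes Q,&\delta(f)(x,v)&=f(v-x)&&(x\in N,\ v\in U).
\end{align*}
For $0\le t\le 1$, define $H_t\colon R(\Omega)\otimes L\to P\otimes W\otimes B=R(N\times\C^2)\otimes E$ by
$$H_t(f)(x,\,tx+w)=\begin{cases}\alpha_{\rho(x+tw)}(f(w))&\text{if }w\in\Omega,\\0&\text{if }w\notin\Omega.\end{cases}$$
This makes sense because $x+tw\in U$ for $w\in\Omega$, and it respects the involutions. The value has norm at most $\|f(w)\|$, so $H_t(f)(x,v)$ is jointly continuous in $(t,x,v)$ and vanishes for $|v|\ge2$. Thus $H_t$ is a homotopy of homomorphisms. Up to the order of the tensor factors, its ends are
$$H_1=(\id_P\otimes h_\alpha)\circ\delta\qquad\text{and}\qquad H_0=\iota\otimes\alpha,$$
where $\iota\colon R(\Omega)\to R(\C^2)$ is the inclusion, a homotopy equivalence.

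Let $b\colon K_*(\,\cdot\,)\to K_*(R(\Omega)\otimes\,\cdot\,)$ be the natural Bott isomorphism, and put $g=\delta_*b(\ell)\in K_n(P\otimes Q)$. This element depends on neither $B$ nor $\alpha$. The homotopy gives
$$(h_\alpha)_*(g)=(\iota\otimes\alpha)_*b(\ell)=\iota_*b(\alpha_*\ell).$$
As $\iota_*b$ is bijective, \eqref{classes} shows that \emph{every element of $K_n(P\otimes W\otimes B)$ equals $h_*(g)$ for some homomorphism $h\colon Q\to W\otimes B$.}

Apply this first with $B=Q$. Since $\KCRT(W\otimes Q)\cong\KCRT(Q)$, we obtain an endomorphism of $\KCRT(Q)$ taking $g$ to $g_0$. It is surjective, because $g_0$ generates. It is then bijective, because each homogeneous component is a finitely generated abelian group. So $g$ also generates $\KCRT(Q)$. Finally, given any $B$ and any morphism $\mu\colon\KCRT(Q)\to\KCRT(W\otimes B)$, choose $h$ with $h_*(g)=\mu(g)$. Then $h_*=\mu$.
\end{proof}

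\begin{proof}[Proof of Theorem~\ref{model}]
Map a countable free module $F_0$ onto $M$. By Theorem~\ref{input}(1), the kernel $F_1$ is free as well. Applying Lemma~\ref{realize} to each summand of $F_1$ and of $F_0$ and taking $c_0$-direct sums, we obtain separable commutative algebras $Q=\bigoplus_iQ_i$ and $B$ with
$$\KCRT(Q)\cong F_1,\qquad\KCRT(W\otimes B)\cong\KCRT(B)\cong F_0.$$
By the same lemma, the restriction of $F_1\hookrightarrow F_0$ to the $i$th summand is induced by a homomorphism $h_i\colon Q_i\to W\otimes B$. Put $B'=\cK\otimes W\otimes B$. The homomorphism
$$h\colon Q\to B',\qquad h((\xi_i)_i)=\sum_ie_{ii}\otimes h_i(\xi_i),$$
then induces the inclusion $F_1\hookrightarrow F_0$.

Let $C=\{(\xi,f)\in Q\oplus C_0([0,1),B')\mid f(0)=h(\xi)\}$ be its mapping cone, and put $D=S^7C$. In the exact sequence
\begin{multline*}
\KCRT(S^8Q)\to\KCRT(S^8B')\to\KCRT(D)\\
\to\KCRT(S^7Q)\to\KCRT(S^7B')
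\end{multline*}
the first and last maps are induced by suspensions of $h$, so both are injective. Hence $\KCRT(D)\cong F_0/F_1\cong M$. Moreover, $D$ lies in $S^7Q\oplus S^7C_0([0,1),B')$. The first summand is separable and commutative, and the second is the tensor product of $\cK$ with such an algebra. Take $G$ to be the direct sum of these two commutative algebras.
\end{proof}

\section{Kirchberg}\label{kirchberg}

Kirchberg's limit makes an algebra simple and purely infinite by repeatedly adding to the identity map an embedding into a Cuntz algebra. We do this for $D$ with a unit adjoined, and we send that unit to a projection of class $-1$.

\begin{prop}\label{limit}
Let $G$ be a separable commutative real C*-algebra and let $D$ be a C*-subalgebra of $\cK\otimes G$. There are a real Kirchberg algebra $A$, with $A_\C$ satisfying the UCT, and a homomorphism $D\to A$ inducing an isomorphism on united $K$-theory.
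\end{prop}

Write $\cO=\cO_\infty^\R$ for the real C*-algebra generated by isometries $s_1,s_2,\dots$ with mutually orthogonal ranges, so that $\cO_\C=\cO_\infty$. We recall the facts we need about complex algebras.

The bootstrap class $\cN$ consists of separable nuclear algebras satisfying the UCT. It contains $\cO_\infty$ and the separable type~I algebras, and it is closed under tensor products, countable inductive limits, and stable isomorphism. We have $K_0(\cO_\infty)=\Z[1]$ and $K_1(\cO_\infty)=0$, so by the K\"unneth theorem the map $x\mapsto x\otimes1$ from a separable algebra to its tensor product with $\cO_\infty$ is an isomorphism on $K$-theory. See Sections~22 and 23 of \cite{Blackadar}. Finally, the finite tensor powers of $\cO_\infty$ are simple and purely infinite; in particular, each non-zero positive element $y$ of such a power satisfies $z^*yz=1$ for some $z$. See Section~4.1 of \cite{Rordam}.

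\begin{lemma}\label{embed}
If $G$ is a separable commutative real C*-algebra, then $\cK\otimes G$ embeds in $\cO$.
\end{lemma}

\begin{proof}
Write $G_\C=C_0(Y,\C)$. The one-point compactification of $Y$ is metrizable, hence a continuous image of the Cantor set $X$. This gives embeddings $G\subseteq C(X,\C)\subseteq M_2(\R)\otimes C(X,\R)$. The commuting projections $s_\mu s_\mu^*$, with $\mu$ a finite word, generate the diagonal of $\cO$, which is a copy of $C(X,\R)$. So $\cK\otimes G$ embeds in $\cK\otimes\cO$, and this embeds in $\cO$ by $e_{ij}\otimes x\mapsto s_ixs_j^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
The orthogonal projections
$$p=s_1s_1^*,\qquad q=1-s_1s_1^*-s_2s_2^*$$
have classes $[p]=[1]$ and $[q]=-[1]$ in $K_0(\cO)$. By Lemma~\ref{embed} there is an embedding $j\colon D\to s_3\cO s_3^*$. Let $D^+=D+\R1$ be $D$ with a new unit adjoined. Since $q>s_3s_3^*$, the formula $\psi(d+t1)=j(d)+tq$ defines an injective homomorphism $\psi\colon D^+\to q\cO q\subset\cO$. Define
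$$\varphi\colon D^+\to D^+\otimes\cO,\qquad\varphi(x)=x\otimes p+1\otimes\psi(x),$$
and let $A$ be the inductive limit of the system
\begin{equation}\label{system}
A_n=D^+\otimes\cO^{\otimes n},\qquad\varphi_n=\varphi\otimes\id\colon A_n\to A_{n+1}\qquad(n\ge0).
\end{equation}
These maps are injective, and we regard the $A_n$ as subalgebras of $A$. Their units $1_n$ form an approximate unit for $A$. The algebra $D_\C$ is separable and of type~I, being a subalgebra of $\cK\otimes G_\C$. Therefore each $(A_n)_\C$ lies in $\cN$, and so does $A_\C$.

Next we compute complex $K$-theory, graded modulo $2$. The maps $x\mapsto x\otimes1$ identify each $KU_*(A_n)$ with $KU_*(D^+)=KU_*(D)\oplus\Z[1]$. Under these identifications every $\varphi_n$ induces the same map
$$\theta(y)=y+\psi_*(y)[1],\qquad\text{where }\psi_*(y)\in KU_*(\cO)=\Z.$$
Because $\psi_*[1]=-1$, the map $\theta$ is idempotent with kernel $\Z[1]$. It follows that $KU_*(A_0)\to KU_*(A)$ is surjective with kernel $\Z[1]$. Thus $D\subset A_0\subset A$ induces an isomorphism on $KU_*$, and by Lemma~\ref{complex} on $\KCRT$.

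It remains to show that $A_\C$ is simple and purely infinite. We use the same symbols for the complexified maps. Let $a\in A_\C$ be positive of norm $1$. For every sufficiently large $n$ there is a positive $x\in(A_n)_\C$ with $\|a-x\|<1/2$. The element $y=(x-1/2)_+$ is non-zero, and the norm estimate implies that $y=d^*ad$ for some $d\in A_\C$ (Lemma~2.2 of \cite{KR}). Since $\psi\otimes\id$ is injective, $(\psi\otimes\id)(y)$ is a non-zero positive element of $\cO_\infty^{\otimes(n+1)}$. Choose $z$ with $z^*(\psi\otimes\id)(y)z=1$. We may replace $z$ by $(q\otimes1)z$. Then, as $pq=0$,
$$(1\otimes z)^*\varphi_n(y)(1\otimes z)=1_{n+1}.$$
Hence $w^*aw=1_{n+1}$ for $w=d(1\otimes z)$. As this holds for all large $n$, the closed ideal generated by $a$ is all of $A_\C$. Furthermore, $a^{1/2}ww^*a^{1/2}$ is a projection in $\overline{aA_\C a}$ equivalent to the infinite projection $1_{n+1}$. So $A_\C$ is simple and purely infinite.
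\end{proof}

\section{Stable and Unital}\label{unit}

Both algebras in the main theorem are now obtained from the limit \eqref{system}.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $D$ from Theorem~\ref{model}, and let $A$ be the algebra constructed from it in Proposition~\ref{limit}. Then $\KCRT(A)\cong M$, and $\cK\otimes A$ is a stable real Kirchberg algebra with the same united $K$-theory and with complexification in $\cN$. This gives part~(1).

For part~(2), regard $m$ as an element of $KO_0(A)$. By continuity it comes from $KO_0(A_n)$ for some $n\ge1$. So $m=[e]-k[1_n]$ for some projection $e$ in a matrix algebra over $A_n$ and some $k\ge1$. The non-zero projection $q'=1\otimes q\otimes1^{\otimes(n-1)}\in A_n$ has class $-[1_n]$ in $KO_0(A_n)$. Therefore
$$f=e\oplus\underbrace{q'\oplus\dots\oplus q'}_{k}$$
is a non-zero projection in $\cK\otimes A$ with $[f]=m$.

Put $A'=f(\cK\otimes A)f$. Its complexification is a full corner of the Kirchberg algebra $(\cK\otimes A)_\C$, and so is a Kirchberg algebra. By Brown's theorem \cite{Brown}, $A'_\C$ is stably isomorphic to $A_\C$, hence lies in $\cN$, and the inclusion of the corner is an isomorphism on complex $K$-theory. By Lemma~\ref{complex}, the inclusion $A'\subset\cK\otimes A$ induces an isomorphism $\KCRT(A')\cong M$. It takes $[1_{A'}]$ to $[f]=m$.
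\end{proof}

\begin{thebibliography}{99}

\bibitem{Thom} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem{Reality} M. F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 367--386.

\bibitem{BKP} D. J. Benson, A. Kumjian, and N. C. Phillips, \emph{Symmetries of Kirchberg algebras}, Canad. Math. Bull. \textbf{46} (2003), 509--528.

\bibitem{Blackadar} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, second edition, Cambridge University Press, 1998.

\bibitem{Kunneth} J. L. Boersema, \emph{Real C*-algebras, united $K$-theory, and the K\"unneth formula}, $K$-Theory \textbf{26} (2002), 345--402; arXiv:math/0208068.

\bibitem{Range} J. L. Boersema, \emph{The range of united $K$-theory}, J. Funct. Anal. \textbf{235} (2006), 701--718; arXiv:math/0310209.

\bibitem{BRS} J. L. Boersema, E. Ruiz, and P. J. Stacey, \emph{The classification of real purely infinite simple C*-algebras}, Doc. Math. \textbf{16} (2011), 619--655.

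\bibitem{Bou} A. K. Bousfield, \emph{A classification of $K$-local spectra}, J. Pure Appl. Algebra \textbf{66} (1990), 121--163.

\bibitem{Brown} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{Dadarlat} M. Dadarlat, \emph{Fiberwise $KK$-equivalence of continuous fields of C*-algebras}, J. $K$-Theory \textbf{3} (2009), 205--219; arXiv:math/0611408.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\cO_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{Kumjian} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. \textbf{217} (2004), 275--289.

\bibitem{Meyer} R. Meyer, \emph{On the classification of group actions on C*-algebras up to equivariant $KK$-equivalence}, Ann. $K$-Theory \textbf{6} (2021), 157--238; arXiv:1906.11163.

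\bibitem{Pimsner} M. V. Pimsner, \emph{A class of C*-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, in Free Probability Theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem{Rordam} M. R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras}, in Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002, 1--145.

\bibitem{Schroder} H. Schr\"oder, \emph{$K$-Theory for Real C*-Algebras and Applications}, Pitman Res. Notes Math. Ser. \textbf{290}, Longman, 1993.

\end{thebibliography}

\end{document}
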